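\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}

\begin{center}
\large\bf A short proof of the divisorial canonicity\\
of general Fano complete intersections
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
A short proof is given of Pukhlikov's theorem that a Zariski general Fano complete intersection of index 1, dimension $M$ and codimension $k$ has global canonical threshold at least one, provided that $M\geqslant 2k+3$ and one of its equations has degree 8 or more. The conditions of general position are verified by a single incidence count, independent of the degrees. Hypertangent linear systems are replaced by one list of polynomials, and residual intersections by the maximum principle. Only textbook results are assumed.

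Bibliography: 20 titles.
\end{quote}

\noindent Key words: Fano complete intersection, canonical threshold, inversion of adjunction, hypertangent divisor.

\noindent MSC: 14J45, 14E05, 14M10

\section*{Introduction}

{\bf 0.1. Statement of the main result.} The purpose of this paper is to simplify the proof of the main theorem of \cite{P17}. The ground field is $\mathbb C$. Fix $\underline d=(d_1,\dots,d_k)$, where $k\geqslant 1$ and $2\leqslant d_1\leqslant\dots\leqslant d_k$, and put
$$
M=\sum_{i=1}^k(d_i-1),\qquad d=d_1\cdots d_k,\qquad \mathbb P=\mathbb P^{M+k}.
$$
Let $\mathcal P$ be the vector space of tuples $(f_1,\dots,f_k)$ of forms on $\mathbb P$ with $\deg f_i=d_i$. The tuples that define a non-singular complete intersection $F$ form an open subset $\mathcal F(\underline d)\subset\mathcal P$. We always consider $F$ together with its equations and write $F\in\mathcal F(\underline d)$. This variety has dimension $M$ and degree $d$, and $-K_F$ is the hyperplane class $H$.

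For an effective divisor $D\sim nH$, $n\geqslant1$, and a prime divisor $E$ over $F$ with discrepancy $a(E,F)$, put
$$
a_D(E)=a(E,F)-\frac1n\ord_E D.
$$
The pair $(F,\frac1nD)$ is {\it canonical} if $a_D(E)\geqslant0$ for all exceptional $E$. The inequality $\ct(F)\geqslant1$ for the global canonical threshold means that all these pairs are canonical.

{\bf Theorem 0.1} (Pukhlikov \cite{P17}). {\it If $d_k\geqslant8$ and $M\geqslant2k+3$, then $\ct(F)\geqslant1$ for all $F$ in a non-empty Zariski open subset of $\mathcal F(\underline d)$.}

The coefficients of $\frac1nD$ are at most 1, with equality for a hyperplane section. So the theorem determines the global log canonical threshold, and Tian's criterion $\lct(F)>\frac{M}{M+1}$ (see \cite{Tian,DK}) applies.

{\bf Corollary 0.1.} {\it These varieties have $\lct(F)=1$ and carry a K\"ahler--Einstein metric.}

From now on $d_k\geqslant 8$. In particular, $M\geqslant k+6$.\vspace{0.3cm}

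{\bf 0.2. Conditions of general position.} Given a point $o\in F$, choose an affine chart $\mathbb A^{M+k}\subset\mathbb P$ with origin $o$. Keeping the symbols $f_i$ for the dehomogenized equations, expand them into homogeneous components:
$$
f_i=q_{i,1}+\dots+q_{i,d_i},\qquad \deg q_{i,j}=j.
$$
Let $T=\{q_{1,1}=\dots=q_{k,1}=0\}$ be the tangent space and $\mathbb T=\mathbb P(T)\cong\mathbb P^{M-1}$. There are $M$ forms $q_{i,j}$ with $j\geqslant2$, and their common zeros in $\mathbb T$ correspond to the lines on $F$ through $o$. Omit the three forms
$$
q_{k,d_k-2},\quad q_{k,d_k-1},\quad q_{k,d_k},
$$
and let $Z\subset\mathbb T$ be the zero set of the other $M-3$. It parametrizes the lines through $o$ on which $f_1,\dots,f_{k-1}$ vanish identically and $f_k$ vanishes at $o$ to order at least $d_k-2$. Hence it does not depend on the chart.

{\bf Definition 0.1.} We call $F$ {\it regular at} $o$ if

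(R1) only finitely many lines on $F$ pass through $o$;

(R2) $\dim(Z\cap\Theta)\leqslant1$ for every hyperplane $\Theta\subset\mathbb T$.

\noindent We call $F$ {\it regular} if this holds at all its points.

These conditions differ from the condition (R) of \cite{P17}. They are chosen so that their verification does not involve the degrees of the forms $q_{i,j}$. Theorem 0.1 is the combination of the next two statements.

{\bf Theorem 0.2.} {\it The regular varieties contain a non-empty Zariski open subset of $\mathcal F(\underline d)$.}

{\bf Theorem 0.3.} {\it If $M\geqslant2k+3$ and $F$ is regular, then $\ct(F)\geqslant1$.}\vspace{0.3cm}

{\bf 0.3. An application to birational geometry.} By \cite{P05}, a product of non-singular Fano varieties $F_i$ of dimension at least 3 with $\Pic F_i=\mathbb ZK_{F_i}$ and $\ct(F_i)\geqslant1$ is birationally superrigid. As noted in \cite{P17}, the varieties of Theorem 0.1 can therefore serve as factors of such products.\vspace{0.3cm}

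{\bf 0.4. The structure of the paper.} Theorem 0.3 occupies Sections 1 and 2. In the first, a non-canonical pair yields a subvariety of high multiplicity in a hyperplane section. In the second, that subvariety is shown not to exist. Section 3, which is independent of them, contains the proof of Theorem 0.2.

Besides Bertini's theorems and the theorem on dimensions of fibres, we use the following standard facts. Subvarieties are always irreducible.

{\bf (L)} {\it The Lefschetz theorem} \cite[Section 3.1]{Laz}. We have $\Pic F=\mathbb ZH$, and $H^{2c}(F,\mathbb Z)=\mathbb ZH^c$ for $2c<M$. In particular, the degree of a subvariety of codimension $c<M/2$ is divisible by $d$. Since $F$ is projectively normal, every effective divisor on it is cut out by a form.

{\bf (M)} {\it Multiplicities} \cite[Section 12.4]{Ful}. If a divisor $G\in|jH|$ does not contain a positive-dimensional subvariety $Y$, then their intersection cycle has degree $j\deg Y$ and multiplicity at least $\mult_oG\cdot\mult_oY$ at $o$. The multiplicity of a projective curve at a point is at most its degree. If the lowest homogeneous components of $k$ polynomials form a regular sequence, then the scheme defined by the polynomials has codimension $k$ at the origin, and its multiplicity there is the product of the degrees of those components.

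{\bf (IA)} {\it Inversion of adjunction} \cite[Theorem 5.50]{KM}. Let $S$ be a non-singular prime divisor on a non-singular variety $X$, and $R$ an effective $\mathbb Q$-divisor whose support does not contain $S$. If $(S,R|_S)$ is log canonical at $p\in S$, then so is $(X,S+R)$. When $S$ is a curve, the hypothesis reads $(R\cdot S)_p\leqslant1$.\vspace{0.3cm}

{\bf 0.5. Historical remarks and credits.} Hypersurfaces were treated by Pukhlikov in \cite{P05}. For $k\geqslant2$ and $d_k\geqslant8$ he obtained the inequality $\ct(F)\geqslant1$ in the range $M\geqslant4k+1$ in \cite{P06}. The range was extended to $M\geqslant3k+4$ by Eckl and Pukhlikov \cite{EP}, and to $M\geqslant2k+3$ in \cite{P17}. The later papers \cite{P22,P24} allow singularities, in sufficiently high dimension. K\"ahler--Einstein metrics are now known to exist in much greater generality through K-stability \cite{Zh,CDD}, but K-stability does not imply the bound of Theorem 0.1.

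The overall plan below is Pukhlikov's: pass to a hyperplane section, then increase the ratio of multiplicity to degree by means of hypertangent divisors \cite{P98,P01}, handling the tangent ones by the Lefschetz theorem. The final numerical estimate is also his. The simplifications are as follows.

\begin{itemize}
\item In \cite{P17} regularity is established by three separate arguments: an integer minimization for lines, the projection method of \cite{P98}, and the method of good sequences and associated subvarieties of \cite{P01}. None of them is needed here. We mark finitely many points on an offending curve or surface and count parameters once (Proposition 3.1). The idea of sorting subvarieties by their linear span is retained from \cite{P01}; see also \cite{EP} and the work of Tseng \cite{Ts}. Lemma 3.1 is a classical estimate of Castelnuovo.

\item We need no ordering of the forms $q_{i,j}$, no hypertangent linear systems and no computation of their base loci. The four cases of \cite[Section 2]{P17} disappear with them.

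\item Two results that are quoted in \cite{P17} receive short direct proofs. Lemma 1.1 is due to Pukhlikov \cite{P02} for hypersurfaces and to Cheltsov for complete intersections; see \cite[Section 2]{Su} and \cite[Proposition 3.6]{P06}. Our proof is an affine variant of their cone construction, without general position or intersection numbers. Lemma 1.2 is a version of Pukhlikov's local inequality \cite{P05}, \cite[Proposition 2.5]{P06}, which we reduce to one blow-up of a plane. The passage from a centre to its general point in Subsection 1.3 is standard in the theory of minimal log discrepancies \cite{Am}.
\end{itemize}

\section{Hyperplane sections}

In this section $F\in\mathcal F(\underline d)$ is arbitrary and $D\sim nH$ is an effective divisor. We bound the multiplicity of $D$ along large subvarieties (Subsection 1.1) and the discrepancies over a point (Subsection 1.2). Together these bounds reduce Theorem 0.3 to a question about hyperplane sections (Subsection 1.3).\vspace{0.3cm}

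{\bf 1.1. The maximum principle.}

{\bf Lemma 1.1.} {\it If $B\subset F$ is a subvariety of dimension at least $k$, then $\mult_BD\leqslant n$.}

{\bf Proof.} Put $\mu=\mult_BD$. Let $\widehat B\subset\widehat F\subset\mathbb C^{M+k+1}$ be the affine cones, and $g$ a form of degree $n$ cutting out $D$. On the manifold $\widehat F\setminus\{0\}$ the function $g$ vanishes to order at least $\mu$ at every point of $\widehat B\setminus\{0\}$. The unit vectors of $\widehat B$ form a compact set, so Taylor's formula gives constants $c,\varepsilon>0$ such that
\begin{equation}\label{taylor}
|g(x)|\leqslant c\,\|x-y\|^{\mu}
\end{equation}
whenever $x\in\widehat F$, $y\in\widehat B$, $\|y\|=1$ and $\|x-y\|<\varepsilon$.

Take any $v\in\widehat F$ with $g(v)\neq0$. The set $\{y\in\widehat B\,|\,v+y\in\widehat F\}$ contains $0$ and is given by $k$ equations in $\widehat B$, while $\dim\widehat B\geqslant k+1$. So it contains a closed irreducible algebraic curve $\Gamma\ni0$. For $y\in\Gamma$ with $r=\|y\|$ large, homogeneity and (\ref{taylor}) give
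$$
|g(v+y)|=r^n\left|g\left(\frac{v+y}{r}\right)\right|\leqslant c\,\|v\|^{\mu}\,r^{n-\mu}.
$$
If $\mu>n$, the regular function $y\mapsto g(v+y)$ on $\Gamma$ tends to zero at infinity. By the maximum principle it is identically zero, contrary to $g(v)\neq0$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. Inversion of adjunction.} We set $\mult_o(D|_\Delta)=\infty$ if $\Delta$ is a component of $D$ passing through $o$.

{\bf Lemma 1.2.} {\it Let $E$ be a prime divisor over $F$ whose centre is a point $o$.

{\rm (i)} If $\mult_oD\leqslant n$, then $a_D(E)\geqslant M-2$.

{\rm (ii)} If $\mult_o(D|_\Delta)\leqslant2n$ for every hyperplane section $\Delta\ni o$ that is non-singular at $o$, then $a_D(E)\geqslant M-3$.}

{\bf Proof.} A linear projection of $\mathbb A^{M+k}$ onto $T$ identifies the analytic germ $(F,o)$ with $(\mathbb C^M,0)$. Linear subspaces of $\mathbb C^M$ then correspond to germs of linear sections of $F$, non-singular at $o$. Suppose that $\Pi=H_1\cap\dots\cap H_c$ is a linear subspace of codimension $c$, not contained in $D$, and that $(\Pi,\frac1nD|_\Pi)$ is log canonical at $o$. By (IA), applied $c$ times, the pair $(F,\frac1nD+H_1+\dots+H_c)$ is log canonical at $o$. As $\ord_EH_i\geqslant1$, we get
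$$
a_D(E)\geqslant c-1.
$$
In case (i) a general line through $o$ is such a subspace, which proves (i).

For (ii) we show that a general plane $\Pi\ni o$ is such a subspace. Put $m=\mult_oD$. The hypothesis gives $m\leqslant2n$, and by (i) we may assume that $m>n$. The leading form of a local equation of $D$ has degree $m\leqslant 2n$. So it has at most one irreducible factor of multiplicity greater than $n$, and this factor $h$, if it exists, is linear.

By Bertini's theorem the curve $C=D|_\Pi$ has multiplicity $m$ at $o$, and every line in its tangent cone has multiplicity at most $n$, except for $L=\Pi\cap\{h=0\}$ when $h$ exists. In that case $L$ is a general line through $o$ in the hyperplane $\{h=0\}$, so that $(C\cdot L)_o\leqslant2n$ by hypothesis.

Let $\Pi^+\to\Pi$ be the blow-up of $o$, with exceptional curve $e$ and strict transforms $C^+$, $L^+$. We must check that the log pull-back
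$$
R=\frac1nC^++\left(\frac mn-1\right)e
$$
is log canonical at each $p\in e$. Note that $0\leqslant R\leqslant\frac1nC^++e$. If $(C^+\cdot e)_p\leqslant n$, it suffices to apply (IA) to the curve $e$ and the divisor $\frac1nC^+$. Otherwise $p=L^+\cap e$, and
$$
(R\cdot L^+)_p=\frac{(C\cdot L)_o-m}{n}+\frac mn-1\leqslant1,
$$
so (IA) applies to the curve $L^+$ and the divisor $R$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. A subvariety of high multiplicity.} For a non-zero effective equidimensional cycle $Y$ put
$$
\rho_o(Y)=\frac{\mult_oY}{\deg Y}.
$$
Both multiplicity and degree are additive, so some component $Y'$ of $Y$ has $\rho_o(Y')\geqslant\rho_o(Y)$.

{\bf Proposition 1.1.} {\it If $(F,\frac1nD)$ is not canonical, then there are a point $o\in F$, a hyperplane section $\Delta\ni o$ non-singular at $o$, and a subvariety $Y\subset\Delta$ of dimension $M-2$ with $\rho_o(Y)>2/d$.}

{\bf Proof.} Let $\pi\colon\widetilde F\to F$ be a birational morphism of non-singular projective varieties and $E\subset\widetilde F$ an exceptional prime divisor with $\ord_ED>n\,a(E,F)$. Both sides are additive in $D$ and $\Pic F=\mathbb ZH$, so we may take $D$ prime. Put $B=\pi(E)$ and $b=\dim B\leqslant M-2$.

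Let $x\in E$ be a general point and $o=\pi(x)$. Near $x$, the fibre of $E\to B$ over $o$ is non-singular of codimension $b+1$ in $\widetilde F$, and the divisors $K_{\widetilde F/F}$ and $\pi^*D$ are multiples of $E$. Blowing up this fibre produces a divisor $E'$ with centre $o$ on $F$ and
$$
a_D(E')=a_D(E)+b<b.
$$
(If $b=0$, then $E'=E$.) As $b\leqslant M-2$, Lemma 1.2 (i) shows that $\mult_BD=\mult_oD>n$. Then $b\leqslant k-1\leqslant M-3$ by Lemma 1.1. Now Lemma 1.2 (ii) provides a hyperplane section $\Delta\ni o$, non-singular at $o$, with $\mult_o(D|_\Delta)>2n$.

The prime divisors $D$ and $\Delta$ are distinct, because $D$ is singular at $o$. Thus $D|_\Delta$ is an effective cycle of degree $nd$ with $\rho_o>2/d$, and one of its components is the required $Y$. Q.E.D.

\section{Hypertangent divisors}

In this section $M\geqslant2k+3$, the variety $F$ is regular at $o$, and $\Delta=F\cap\{h=0\}$ is a hyperplane section through $o$, non-singular there. We list $M-2$ polynomials and derive two consequences of regularity (Subsection 2.1). Then we use all but one of the polynomials to cut the subvariety $Y$ down to an impossible curve (Subsection 2.2).\vspace{0.3cm}

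{\bf 2.1. Hypertangent polynomials.} We call the truncations
$$
f_{i,j}=q_{i,1}+\dots+q_{i,j},\qquad
\begin{cases}
1\leqslant j\leqslant d_i-1 & \text{for } i<k,\\
1\leqslant j\leqslant d_k-3 & \text{for } i=k,
\end{cases}
$$
{\it hypertangent}, and those with $j=1$ {\it tangent}. The list has $M-2$ members. The {\it slope} of $f_{i,j}$ is the number $(j+1)/j$. The product of all slopes telescopes to
\begin{equation}\label{slopes}
d_1\cdots d_{k-1}(d_k-2)=\left(1-\frac2{d_k}\right)d\geqslant\frac34\,d.
\end{equation}
On $F$ we have $f_{i,j}=-(q_{i,j+1}+\dots+q_{i,d_i})$. So $f_{i,j}$ defines a section of $\mathcal O_F(j)$ vanishing at $o$ to order at least $j+1$. Suppose that it is not identically zero on a subvariety $Y\ni o$ of $F$. Then by (M) some component $Y'$ of its zero divisor on $Y$ satisfies
\begin{equation}\label{step}
\rho_o(Y')\geqslant\frac{j+1}{j}\,\rho_o(Y).
\end{equation}
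In particular, $o\in Y'$.

Since $\Delta$ is non-singular at $o$, the space $S=T\cap\{h=0\}$ has dimension $M-1$. Put $\Theta=\mathbb P(S)\subset\mathbb T$.

{\bf Lemma 2.1.} {\it If $Y\subset\Delta$ is a subvariety through $o$ of dimension at least $2$, then some hypertangent polynomial is not identically zero on $Y$.}

{\bf Proof.} Suppose that all of them vanish on $Y$. The equations $f_i$ vanish there too. Taking differences, we find that all $q_{i,j}$, except possibly the last three components of $f_k$, vanish on the affine part of $Y$. Hence the projection from $o$ maps $Y$ into $Z\cap\Theta$, which has dimension at most 1 by (R2). So $Y$ is a two-dimensional cone with vertex $o$, contrary to (R1). Q.E.D.

{\bf Lemma 2.2.} {\it Let $Y\subset\Delta$ be a subvariety through $o$ of dimension at least $M-k-1$, on which all tangent polynomials vanish. Then $\dim Y=M-k-1$ and $\rho_o(Y)\leqslant2^k/d$.}

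{\bf Proof.} By (R2), the $M-3$ forms defining $Z$ cut out a set of codimension $M-3$ in $\Theta\cong\mathbb P^{M-2}$. So their restrictions to $S$ form a regular sequence, in any order. Among them are $q_{1,2}|_S,\dots,q_{k,2}|_S$, the lowest components of $f_1|_S,\dots,f_k|_S$. By (M), the scheme $F\cap S$ has dimension $M-k-1$ and multiplicity $2^k$ at $o$.

The affine part of $Y$ lies in $F\cap S$, so it is a component of that scheme. Therefore $\dim Y=M-k-1$ and $\mult_oY\leqslant2^k$. Finally, the codimension of $Y$ in $F$ is $k+1<M/2$, so $\deg Y\geqslant d$ by (L). Q.E.D.\vspace{0.3cm}

{\bf 2.2. Proof of Theorem 0.3.} Suppose that the theorem fails, and take $o$, $\Delta$ and $Y_0=Y$ from Proposition 1.1. As long as $\dim Y_l\geqslant2$, use Lemma 2.1 to choose any hypertangent polynomial that is not identically zero on $Y_l$, taking a tangent one whenever possible. Let $Y_{l+1}\subset Y_l$ be a component of its zero divisor satisfying (\ref{step}).

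After $M-3$ steps we reach a curve $C$. A chosen polynomial vanishes on all subsequent subvarieties, so it is never chosen again. Thus exactly one of the $M-2$ polynomials is left unused.

The unused polynomial is not a tangent one. Indeed, otherwise the first choice of a non-tangent polynomial is made on some $Y_l$ with $l\leqslant k-1$. By our rule all tangent polynomials vanish on $Y_l$. Moreover, $\dim Y_l=M-2-l$ and $\rho_o(Y_l)>2^{l+1}/d$. But Lemma 2.2 gives $l=k-1$ and $\rho_o(Y_l)\leqslant2^k/d$, a contradiction.

So the unused slope is at most $3/2$. By (\ref{slopes}) and (\ref{step}),
$$
\frac{\mult_oC}{\deg C}>\frac2d\cdot\frac{3d}{4}\cdot\frac23=1,
$$
which is impossible. Q.E.D. for Theorem 0.3.

\section{Regular complete intersections}

It remains to prove Theorem 0.2. We first estimate the number of conditions needed for a tuple of forms to vanish on some curve or surface (Subsection 3.1). Two substitutions in the resulting formula then give (R1) and (R2) (Subsection 3.2).\vspace{0.3cm}

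{\bf 3.1. Marked points.} For $w\in\{1,2\}$ and $w\leqslant s\leqslant M-1$, say that a subvariety $W\subset\mathbb P^{M-1}$ has {\it type} $(w,s)$ if $\dim W=w$ and its linear span $\langle W\rangle$ has dimension $s$. Put
$$
N=2s+1\quad\text{if } w=1,\qquad N=3s\quad\text{if } w=2.
$$

{\bf Lemma 3.1.} {\it On a subvariety $W$ of type $(w,s)$, $N$ general points impose independent conditions on quadrics.}

{\bf Proof.} For a closed set $V$, let $\nu(V)$ be the dimension of the space of restrictions of quadratic forms to $V$. As $W$ is irreducible, it suffices to show that $\nu(W)\geqslant N$.

A general hyperplane section $W'=W\cap\{\ell=0\}$ spans a space of dimension $s-1$ and is irreducible if $w=2$ (see \cite[Proposition 18.10]{Har}). The products of $\ell$ with linear forms vanish on $W'$, and their restrictions to $W$ form a space of dimension $s+1$. Hence
$$
\nu(W)\geqslant\nu(W')+s+1.
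$$
If $w=1$, then $W'$ contains $s$ linearly independent points, so $\nu(W')\geqslant s$ and $\nu(W)\geqslant2s+1$. If $w=2$, the case of curves gives $\nu(W')\geqslant2s-1$, so $\nu(W)\geqslant3s$. Q.E.D.

{\bf Proposition 3.1.} {\it Let $\mathcal Q$ be the space of $r$-tuples of forms on $\mathbb P^{M-1}$ of any fixed degrees, all at least $2$. The tuples vanishing on some subvariety of type $(w,s)$ lie in a closed subset of $\mathcal Q$ of codimension at least}
\begin{equation}\label{count}
N(r+w-s)-(s+1)t,\qquad t=M-1-s.
\end{equation}

{\bf Proof.} Let $U$ be the variety of collections $(\Lambda,x_1,\dots,x_N)$, where $\Lambda\subset\mathbb P^{M-1}$ is a linear subspace of dimension $s$ and the points $x_1,\dots,x_N\in\Lambda$ impose independent conditions on quadrics. Then
$$
\dim U\leqslant(s+1)t+Ns.
$$
Such points impose independent conditions in every higher degree as well: multiply quadrics by a power of a linear form that vanishes at none of them. Therefore the incidence variety $I\subset U\times\mathcal Q$, defined by the vanishing of all $r$ forms at all $N$ points, has dimension $\dim U+\dim\mathcal Q-Nr$.

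Suppose that a tuple vanishes on a subvariety $W$ of type $(w,s)$. By Lemma 3.1, the fibre of $I\to\mathcal Q$ over this tuple contains a dense open subset of $\{\langle W\rangle\}\times W^N$, so it has dimension at least $Nw$. The points of $\mathcal Q$ with fibres that large form a constructible set of dimension at most $\dim I-Nw$. Its codimension is thus at least $Nr+Nw-\dim U$, which gives (\ref{count}). Q.E.D.\vspace{0.3cm}

{\bf 3.2. Proof of Theorem 0.2.} Fix $o\in\mathbb P$. The tuples $(f_1,\dots,f_k)$ vanishing at $o$ form a subspace $\mathcal P_o\subset\mathcal P$ of codimension $k$. Fix also linearly independent forms $q_{1,1},\dots,q_{k,1}$, and with them $\mathbb T$. The other $q_{i,j}$ vary freely, and restriction of forms to $\mathbb T$ is a surjective linear map. So Proposition 3.1 applies to them. We claim that a failure of either condition has codimension at least $M+1=s+t+2$.

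If (R1) fails, then $r=M$ forms vanish on a curve in $\mathbb T$. Here $r+w-s=t+2$, and (\ref{count}) equals
$$
(2s+1)(t+2)-(s+1)t=st+4s+2\geqslant M+1.
$$

If (R2) fails, then $r=M-3$ forms vanish on a surface lying in a hyperplane of $\mathbb T$. Here $s\geqslant2$, $t\geqslant1$ and $r+w-s=t$. Since $(s-1)t\geqslant s+t-2=M-3$ and $M\geqslant7$, the number (\ref{count}) equals
$$
3st-(s+1)t=2(s-1)t+t\geqslant2M-5\geqslant M+1.
$$

There are finitely many values of $s$, so the claim follows. Letting the linear forms vary, we see that the members of $\mathcal F(\underline d)\cap\mathcal P_o$ that are not regular at $o$ form a set of dimension at most $\dim\mathcal P-k-(M+1)$. Hence the constructible set of pairs $(o,F)$ such that $F$ is not regular at $o\in F$ has dimension at most
$$
(M+k)+\dim\mathcal P-k-(M+1)=\dim\mathcal P-1.
$$
The closure of its image in $\mathcal F(\underline d)$ is a proper subset, and every variety outside it is regular. Q.E.D. for Theorems 0.2 and 0.1.

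\begin{thebibliography}{99}\small

\bibitem{Am} Ambro F., On minimal log discrepancies. Math. Res. Lett. {\bf 6} (1999), 573--580.

\bibitem{CDD} Campo L., DeVleming K. and Duarte Guerreiro T., K-stability of complete intersections. arXiv:2608.09293.

\bibitem{DK} Demailly J.-P. and Koll\'ar J., Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds. Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 525--556.

\bibitem{EP} Eckl Th. and Pukhlikov A.V., On the global log canonical threshold of Fano complete intersections. arXiv:1412.4952.

\bibitem{Ful} Fulton W., Intersection Theory. Springer, 1984.

\bibitem{Har} Harris J., Algebraic Geometry. A First Course. Springer, 1992.

\bibitem{KM} Koll\'ar J. and Mori S., Birational Geometry of Algebraic Varieties. Cambridge University Press, 1998.

\bibitem{Laz} Lazarsfeld R., Positivity in Algebraic Geometry I. Springer, 2004.

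\bibitem{P98} Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces. Invent. Math. {\bf 134} (1998), 401--426.

\bibitem{P01} Pukhlikov A.V., Birationally rigid Fano complete intersections. J. Reine Angew. Math. {\bf 541} (2001), 55--79.

\bibitem{P02} Pukhlikov A.V., Birationally rigid Fano hypersurfaces. Izv. Math. {\bf 66} (2002), 1243--1269.

\bibitem{P05} Pukhlikov A.V., Birational geometry of Fano direct products. Izv. Math. {\bf 69} (2005), 1225--1255.

\bibitem{P06} Pukhlikov A.V., Birational geometry of algebraic varieties with a pencil of Fano complete intersections. Manuscripta Math. {\bf 121} (2006), 491--526.

\bibitem{P17} Pukhlikov A.V., Canonical and log canonical thresholds of Fano complete intersections. arXiv:1704.00021.

\bibitem{P22} Pukhlikov A.V., Birational geometry of varieties fibred into complete intersections of codimension two. Izv. Math. {\bf 86} (2022), 334--411.

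\bibitem{P24} Pukhlikov A.V., Birationally rigid Fano--Mori fibre spaces. Forum Math. Sigma {\bf 12} (2024), e84.

\bibitem{Su} Suzuki F., Birational rigidity of complete intersections. Math. Z. {\bf 285} (2017), 479--492.

\bibitem{Tian} Tian G., On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$. Invent. Math. {\bf 89} (1987), 225--246.

\bibitem{Ts} Tseng D., Collections of hypersurfaces containing a curve. arXiv:1702.06517.

\bibitem{Zh} Zhuang Z., Birational superrigidity and K-stability of Fano complete intersections of index 1. Duke Math. J. {\bf 169} (2020), no. 12.

\end{thebibliography}

\end{document}
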